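\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\err}{\operatorname{err}}

\begin{document}
\title[Wild Solutions of Stratonovich Equations]{Wild Solutions and the Uniqueness Problem in Anticipating \& Fractional Stratonovich Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Stratonovich equations with smooth, possibly anticipating coefficients, driven by fractional Brownian motion with Hurst parameter $H$. For $H>1/4$ the rough path solution is known to be a Stratonovich solution. We ask whether it is the only one. If $H>1/2$, it is. If $1/4<H\le 1/2$, uniqueness fails as soon as one noise vector field has an invertible Jacobian at the starting point. For $dY=Y\circ dB$ the solutions are even dense among all continuous processes. They can be taken adapted when $H<1/2$, and for Brownian motion they need only anticipate by an arbitrarily short time. Uniqueness is restored by a H\"older condition whose critical exponent is $1-H$. For $H\le 1/4$ there is in general no solution at all, adapted or not.
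\end{abstract}

\maketitle

\section{Introduction}

We work on a complete probability space carrying a $d$-dimensional fractional Brownian motion $(B_t)_{t\in\R}$ with Hurst parameter $H\in(0,1)$. The value $H=1/2$ gives Brownian motion. Our subject is the Stratonovich equation in $\R^n$
\begin{equation}\label{SDE}
Y_t=Y_0+\int_0^tV_0(Y_s)\,ds+\sum_{j=1}^d\int_0^tV_j(Y_s)\circ dB^j_s,\qquad 0\le t\le1 .
\end{equation}
The integrals are those of Nualart and Pardoux \cite{NP,Nu}. If $B^D$ is the linear interpolation of $B$ along a deterministic subdivision $D$ of $[0,1]$, then $\int_0^tz\circ dB^j$ is the limit in probability of $\int_0^tz\,dB^{D,j}$ as the mesh $|D|$ tends to $0$. The limit must exist along every sequence of subdivisions. No adaptedness is involved, so one can ask of any continuous process whether it solves (\ref{SDE}).

Ocone and Pardoux \cite{OP} solved (\ref{SDE}) for Brownian motion with anticipating initial point and drift. They proved uniqueness in a class of processes which are smooth in the sense of Malliavin calculus. Anticipating commuting vector fields were treated in \cite{KLN}, again with uniqueness in a restricted class. For the closely related symmetric integral \cite{RV}, scalar equations driven by non-semimartingales were studied in \cite{RV2,ALN,No}. The uniqueness statements in that setting either prescribe the form of the solution or build a substitution rule into its definition.

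The existence problem was settled by Coutin, Friz and Victoir \cite{CFV}. Lyons' theory \cite{Ly}, applied to the lift of $B$ constructed in \cite{CQ} for $H>1/4$, gives a flow $\varphi_t$ for arbitrary smooth anticipating vector fields. They proved that $\varphi_t(Y_0)$ satisfies (\ref{SDE}). This process is the unique solution \emph{in the rough path sense}. Two questions remain. Is it the unique solution of (\ref{SDE}) itself? And does (\ref{SDE}) have solutions when $H\le1/4$, where this lift is not available?

We answer both questions.
\begin{enumerate}
\item If $H>1/2$, the solution is unique among all continuous processes (Theorem \ref{young}).
\item If $1/4<H\le1/2$ and the Jacobian $\nabla V_1$ is everywhere invertible, every continuous process is a uniform limit in probability of solutions (Theorem \ref{main}). Invertibility at the starting point alone destroys uniqueness (Corollary \ref{local}). The same processes solve the equation with symmetric integrals.
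\item For $H<1/2$ these solutions can be taken adapted, so pathwise uniqueness and uniqueness in law fail in their usual sense. For Brownian motion the adapted solution is unique (Theorem \ref{ito}), but an arbitrarily short anticipation suffices for (2).
\item For $1/4<H\le1/2$, the rough path solution is the only one for which $t\mapsto\varphi_t^{-1}(Y_t)$ is H\"older of some exponent above $1-H$ (Theorem \ref{onsager}). The solutions in (2) have every exponent below $1-H$.
\item If $H\le1/4$, there is no solution unless all the vectors $\nabla V_j\,V_i$, $1\le i,j\le d$, vanish at the starting point (Theorem \ref{none}).
\end{enumerate}
For instance, the scalar equation $dY=Y\circ dB$, $Y_0=1$, has exactly one solution if $H>1/2$, infinitely many if $1/4<H\le1/2$, and none if $H\le1/4$. In the middle range some restriction on the class of solutions, such as the one provided by rough path theory, is therefore necessary.

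The construction is an iteration. A process $\varphi_t(X_t)$, with $X$ of class $C^1$, solves (\ref{SDE}) up to a defect of class $C^1$. We add to $X$ a small, rapidly oscillating function of the noise, whose area with $B$ cancels the defect. The oscillation creates a new defect, which is cancelled in turn. The main difficulty is that the integrals must converge along \emph{all} subdivisions, and a subdivision may resolve the oscillation on one set of times and miss it elsewhere. We therefore keep each defect small against every bounded deterministic integrand. This is possible for $H\le 1/2$. In the critical Brownian case it requires spreading the oscillation over many scales.

The scheme is an instance of convex integration, due to Nash \cite{Na} and brought to evolution equations by De Lellis and Sz\'ekelyhidi \cite{DS}. Statement (4) is analogous to Onsager's theorem \cite{CET,Is}. That small oscillations can produce a drift through their area is known from \cite{Su,FO}. The non-uniqueness examples of Davie \cite{Da} are of a different kind, since they come from irregular vector fields. For $H\le1/4$, the divergence of the approximate areas is in \cite{CQ}, and Chevyrev and Ferrucci \cite{CF} proved that there is no square integrable local lift. Statement (5) assumes neither locality nor moments, and is not restricted to solutions coming from a lift.

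Section 2 collects what we need about the rough flow. Section 3 builds the oscillations and performs one step of the iteration. Section 4 proves non-uniqueness and identifies the critical exponent. Section 5, which is independent of Sections 3 and 4, treats the other regimes.

\section{Rough Flows}

\subsection{Notation and definitions}

The vector fields $V_0,\dots,V_d$ may be random. We assume that they are either almost surely bounded with bounded derivatives of all orders, or almost surely affine. We write $V$ for the matrix $(V_1,\dots,V_d)$.

For a path $x$ and $I=[s,t]$ we put $x_I=x_{s,t}=x_t-x_s$ and $s_I=s$. The $\gamma$-H\"older norm $|x|_\gamma$ on $[0,1]$ includes the supremum norm. Convergence in probability is measured by
\[
\|\xi\|_0=\E\min(1,|\xi|),
\]
where $|\xi|$ means $\sup_{t\le1}|\xi_t|$ if $\xi$ is a process. This quantity is subadditive, and $\|c\xi\|_0\le c\|\xi\|_0$ for $c\ge1$.

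Let $\cW$ be the family consisting of all the interpolations $B^D$ and all the averages $B^\varepsilon_t=\frac1{2\varepsilon}\int_{-\varepsilon}^\varepsilon B_{t+r}\,dr$, $0<\varepsilon\le1$. For $W\in\cW$, let $|W|$ denote $|D|$ or $\varepsilon$. Every $W\in\cW\cup\{B\}$ has the form
\begin{equation}\label{mu}
W_t=\int B_r\,\mu_t(dr)
\end{equation}
with deterministic probability measures $\mu_t$. Moreover $\|W_{s,t}\|_{L^2}\le C|t-s|^H$, and each H\"older seminorm of $W$ is at most three times that of $B$ on $[-1,2]$.

\begin{definition}
A continuous process $Y$ is a \emph{Stratonovich solution} if, for all $j$ and $t$, the integrals $\int_0^tV_j(Y)\,dB^{D,j}$ converge in probability as $|D|\to0$, and (\ref{SDE}) holds with these limits. It is a \emph{symmetric solution} if the same is true with $B^\varepsilon$, $\varepsilon\to0$.
\end{definition}

We will use Young's inequality in its sewing form \cite{Gu}, \cite[Chapter 4]{FH}. Let $\Xi_{s,t}$ take values in a Banach space, and put $\delta\Xi_{s,u,t}=\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$. If $|\delta\Xi_{s,u,t}|\le c|t-s|^{1+\lambda}$, $\lambda>0$, for all points $s<u<t$ of a subdivision, then for $s<t$ in this subdivision
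\begin{equation}\label{sew}
\Big|\sum_{I\subset[s,t]}\Xi_I-\Xi_{s,t}\Big|\le C_\lambda\,c\,|t-s|^{1+\lambda}.
\end{equation}

\subsection{The flow and its Stratonovich sums}

Until the end of Section 4 we fix $H\in(1/4,1/2]$ and $\alpha\in(1/4,\min(H,1/3))$.

The following facts are standard; see \cite{CQ} and \cite[Chapters 10, 11, 15]{FV}. The iterated integrals of $B^D$ of order at most three converge in $L^2$ to a geometric rough path $\mathbf B$, which is $\beta$-H\"older for all $\beta<H$. The rough equation $dy=V_0(y)dt+V(y)d\mathbf B$ generates a flow of smooth diffeomorphisms $\varphi_t$. The map $\varphi_t$ depends only on the vector fields and on $B|_{[0,t]}$. The maps $\varphi_t$, $\varphi_t^{-1}$ and their spatial derivatives are jointly continuous, and the spatial derivatives of $\varphi_t$ are $\beta$-H\"older in time, locally uniformly in space. For $W\in\cW$ we set
\[
F_j(t,x)=V_j(\varphi_t(x)),\qquad G_j^W(t,x)=\int_0^tF_j(s,x)\,dW^j_s,
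\]
and we let $G^B_j$ be the corresponding rough integral. Thus
\begin{equation}\label{flow}
\varphi_t(x)=x+\int_0^tF_0(s,x)\,ds+\sum_{j=1}^dG_j^B(t,x).
\end{equation}

\begin{proposition}\label{good}
Fix a closed ball $K$ and an integer $m$, and regard $F_j$ and $G^W_j$ as paths in $C^m(K)$.

(i) The random variables
\[
\sup_{s<t}|t-s|^{-2\alpha}\,\big|G_j^W(t)-G_j^W(s)-F_j(s)W^j_{s,t}\big|,\qquad W\in\cW\cup\{B\},
\]
form a tight family.

(ii) For every $\beta<H$, $|G_j^W-G_j^B|_\beta\to0$ in probability as $|W|\to0$.
\end{proposition}

For $W=B^D$ this is a consequence of the theorem on good rough path sequences in \cite{CFV}. The appendix gives a short direct proof which also covers $B^\varepsilon$.

We will look for solutions of the form $Y_t=\varphi_t(X_t)$. If $X$ has H\"older paths of exponent $\gamma>1-H$, we define, with Young integrals,
\begin{align*}
S_j^W[X]_t&=G_j^W(t,X_t)-\int_0^t\nabla G_j^W(s,X_s)\,dX_s,\\
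R[X]_t&=\int_0^t\nabla\varphi_s(X_s)\,dX_s .
\end{align*}
We call $R[X]$ the \emph{defect} of $X$.

\begin{lemma}\label{defect}
For such $X$ and for $W\in\cW$, we have $S_j^W[X]=\int_0^\cdot V_j(Y)\,dW^j$. Moreover $\|S^W_j[X]-S^B_j[X]\|_0\to0$ as $|W|\to0$, and
\begin{equation}\label{defeq}
Y_t=Y_0+\int_0^tV_0(Y_s)\,ds+\sum_{j=1}^dS_j^B[X]_t+R[X]_t .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $X$, the first identity is the chain rule for $G^W_j(t,X_t)$. It extends to H\"older $X$ by continuity of the Young integral. The convergence follows from Proposition \ref{good}(ii) with $\beta+\gamma>1$. The first identity also holds for the field $\int_0^tF_0(s,x)\,ds$, with $ds$ in place of $dW^j$. Adding this to the definitions of the $S_j^B[X]$ and using (\ref{flow}) gives (\ref{defeq}).
\end{proof}

\section{Resonant Perturbations}

\subsection{Definition}

Choose a smooth function $\chi$, compactly supported in $(-1,0)$ if $H<1/2$ and in $(-1,1)$ if $H=1/2$, such that
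\[
\psi(r)=-\frac12\int|r-r'|^{2H}\chi''(r')\,dr'\qquad\text{satisfies}\qquad\psi(0)=1 .
\]
This is possible. Indeed, $\psi(0)=H(1-2H)\int|r|^{2H-2}\chi(r)\,dr$ in the first case, and $\psi=-\chi$ in the second. The function $\psi$ is bounded and integrable, since for $H<1/2$ it is $O(|r|^{2H-2})$ at infinity. Put $C_0=\sup|\psi|\ge1$. For $\delta>0$ and an integer $N\geq 1$, define
\begin{gather*}
z^\delta_t=-\delta^{-2H}\int\chi'(r/\delta)\,B^1_{t+r}\,dr,\\
\zeta=\frac1N\sum_{k=N+1}^{2N}z^{2^{-k}},\qquad \psi_N(r)=\frac1N\sum_{k=N+1}^{2N}\psi(2^kr).
\end{gather*}
The process $\zeta$ is smooth, stationary and Gaussian. Its value at time $t$ depends only on $B^1$ on $[t-2^{-N},t]$ if $H<1/2$, and on $[t-2^{-N},t+2^{-N}]$ if $H=1/2$. Note that $\psi_N(0)=1$, $|\psi_N|\le C_0$ and $\int|\psi_N|\le C2^{-N}$.

\begin{lemma}\label{zeta}
(i) For every $\gamma<1-H$, $|\zeta|_\gamma\to0$ in probability as $N\to\infty$.

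(ii) For deterministic $g\in L^2[0,1]$ and all $s,u$,
\[
\E\Big|\int_0^1g\,d\zeta\Big|^2\le\frac C{N^2}\int_0^1g^2,\qquad |\E[\zeta_{s,u}\dot\zeta_u]|\le\frac CN .
\]

(iii) $\E[B^j_{s,t}\dot\zeta_u]=\delta_{j1}\big(\psi_N(t-u)-\psi_N(s-u)\big)$.
\end{lemma}

\begin{proof}
We have $\dot z^\delta_t=\delta^{-1-2H}\int\chi''(r/\delta)B^1_{t+r}\,dr$. Since $\chi'$ and $\chi''$ have integral zero, scaling gives $\|z^\delta_t\|_{L^2}=C\delta^{1-H}$ and $\|\dot z^\delta_t\|_{L^2}=C\delta^{-H}$. Hence $\|z^\delta_{s,t}\|_{L^2}\le C\delta^{1-H-\gamma}|t-s|^\gamma$ for $\gamma\in[0,1]$, and (i) follows from Kolmogorov's criterion. Assertion (iii) follows from the covariance of $B$ and $\int\chi''=0$.

The spectral density of $\dot z^\delta$ is $c\,\delta^{1-2H}|\delta\omega|^{3-2H}|\hat\chi(\delta\omega)|^2$. As $H\le1/2$, the spectral density $p$ of $\dot\zeta$ therefore satisfies
\[
\sqrt{p(\omega)}\le\frac CN\sum_{k=N+1}^{2N}\min\big(2^{-k}|\omega|,\,2^k/|\omega|\big).
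\]
Consequently $\sqrt p\le C/N$ and $\int\sqrt{p(\omega)}\,d\omega/|\omega|\le C$. The first bound in (ii) follows from Plancherel's identity. The second follows from
\[
\E[\zeta_{s,u}\dot\zeta_u]=\int p(\omega)\,\frac{\sin(\omega(u-s))}{\omega}\,d\omega .\qedhere
\]
\end{proof}

\subsection{Averaging}

From now on, $\theta$ denotes a deterministic measurable function on $[0,1]$ with $|\theta|\le1$. For $W\in\cW\cup\{B\}$, written as in (\ref{mu}), we put
\[
\theta^W_u=\int\psi_N(r-u)\,\mu_u(dr).
\]
This function describes how well $W$ resolves $\zeta$ near time $u$. It is deterministic, $|\theta^W|\le C_0$, and $\theta^B=1$. With the convention $W^0=\zeta$, define for $0\le j\le d$
\[
M_t=\int_0^t\theta\,d\zeta,\qquad A^j_{s,t}=\int_s^tW^j_{s,u}\,dM_u-\delta_{j1}\int_s^t\theta_u\theta_u^W\,du .
\]

\begin{lemma}\label{area}
There are numbers $\eta_N\to0$, independent of $\theta$ and $W$, such that
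\[
\|M_{s,t}\|_{L^4}\le\eta_N|t-s|^{1/2},\qquad\|A^j_{s,t}\|_{L^4}\le\eta_N|t-s|^{1/2+\alpha}.
\]
\end{lemma}

\begin{proof}
The bound on $M$ follows from Lemma \ref{zeta}(ii). The variable $A^j_{s,t}$ is the sum of its mean and of an element of the second Wiener chaos, where the $L^2$ and $L^4$ norms are equivalent. Regard $W^j_{s,u}$ and $\dot\zeta_u$ as vectors of the first chaos. Then
\begin{align*}
\operatorname{Var}A^j_{s,t}&\le2\,\Big\|\int_s^t\theta_u\,W^j_{s,u}\otimes\dot\zeta_u\,du\Big\|^2\\
&\le\frac C{N^2}\int_s^t\|W^j_{s,u}\|_{L^2}^2\,du\le\frac C{N^2}|t-s|^{1+2H}.
\end{align*}
For the second inequality, expand $W^j_{s,u}$ in an orthonormal basis and apply Lemma \ref{zeta}(ii) to each coordinate.

The mean of $A^j_{s,t}$ is zero for $j\ge2$, and at most $C|t-s|/N$ in absolute value for $j=0$. For $j=1$, Lemma \ref{zeta}(iii) gives $\E[W^1_{s,u}\dot\zeta_u]=\theta^W_u-\int\psi_N(r-u)\mu_s(dr)$. Hence
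\[
|\E A^1_{s,t}|\le C\min(|t-s|,2^{-N})\le C2^{-N(1/2-\alpha)}|t-s|^{1/2+\alpha}.\qedhere
\]
\end{proof}

We will integrate two kinds of matrix fields $\Psi_t(x)$. The first is $\Psi=\nabla\varphi$, with $W=B$ and $\Psi^j=\nabla F_j$. The second is $\Psi=\nabla G^W_i$, with $W\in\cW\cup\{B\}$ and $\Psi^j=\delta_{ij}\nabla F_i$. By Proposition \ref{good} and (\ref{flow}), in both cases and for every ball $K$,
\begin{equation}\label{ctrl}
\Psi_{s,t}=\sum_{j=1}^d\Psi^j_sW^j_{s,t}+O(|t-s|^{2\alpha})\quad\text{in }C^2(K).
\end{equation}
The implied constants, and the $\alpha$-H\"older norms of $\Psi$ and $\Psi^j$ in $C^2(K)$, are tight as $W$ varies.

\begin{lemma}\label{average}
Let $X$ and $a$ be $\R^n$-valued processes with $C^1$ paths, not depending on $N$, and let $X'=X+a\zeta$. For $\Psi$ as above,
\[
\Big\|\int_0^\cdot\theta_s\Psi_s(X'_s)\,dX'_s-\int_0^\cdot\theta_s\Psi_s(X_s)\,dX_s-\int_0^\cdot\theta_s\theta_s^W\Psi^1_s(X_s)a_s\,ds\Big\|_0\to0
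\]
as $N\to\infty$, uniformly in $\theta$ and $W$.
\end{lemma}

\begin{proof}
Fix $\tau>0$. There are a ball $K$ and a number $L$, independent of $N$, $\theta$ and $W$, such that the following event $E$ has probability at least $1-\tau$. The paths $X$ and $X'$ stay in $K$, and $L$ bounds the $C^1$ norms of $X$ and $a$, the $\alpha$-H\"older norms of $W$, $\zeta$, $\Psi$, $\Psi^j$, and the constant in (\ref{ctrl}). Constants below depend on $L$.

On $E$, the integrals $\int\theta(\Psi(X')-\Psi(X))\,dX$ and $\int\theta\Psi(X')\zeta\,da$ are bounded by $C\sup|\zeta|$, which tends to zero in probability. It remains to study $\int g\,dM$, where $g_s=\Psi_s(X'_s)a_s$. Put $g^j_s=\Psi^j_s(X'_s)a_s$ for $j\ge1$, and $g^0_s=(a_s\cdot\nabla\Psi_s)(X'_s)\,a_s$. We have $X'_{s,t}=a_s\zeta_{s,t}+O(|t-s|)$. So Taylor's formula and (\ref{ctrl}) give, on $E$,
\[
\Big|g_{s,t}-\sum_{j=0}^dg^j_sW^j_{s,t}\Big|\le C|t-s|^{2\alpha},\qquad|g|_\alpha+|g^j|_\alpha\le C .
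\]
Let $\Xi_{s,t}=1_E\big(g_sM_{s,t}+\sum_{j=0}^dg_s^jA^j_{s,t}\big)$. Since $\delta A^j_{s,u,t}=W^j_{s,u}M_{u,t}$,
\[
\delta\Xi_{s,u,t}=-1_E\Big(g_{s,u}-\sum_jg^j_sW^j_{s,u}\Big)M_{u,t}-1_E\sum_jg^j_{s,u}A^j_{u,t}.
\]
By Lemma \ref{area}, $\|\delta\Xi_{s,u,t}\|_{L^4}\le C\eta_N|t-s|^{1/2+2\alpha}$, and this exponent exceeds $1$. For fixed $N$ the path $M$ is Lipschitz. The Riemann sums of $\Xi$ therefore converge pathwise to the increments of
\[
Z_t=1_E\Big(\int_0^tg\,dM-\int_0^t\theta_s\theta^W_sg^1_s\,ds\Big).
\]
By (\ref{sew}) in $L^4$ and Fatou's lemma, $\|Z_{s,t}\|_{L^4}\le C\eta_N|t-s|^{1/2}$. Kolmogorov's criterion gives $\E\sup|Z|\le C\eta_N$. Finally, $|g^1-\Psi^1(X)a|\le C\sup|\zeta|$ on $E$. Let $N\to\infty$ and then $\tau\to0$.
\end{proof}

\subsection{Reducing the defect}

We measure a defect by its semivariation
\[
\|R\|_{sv}=\sup_\theta\Big\|\int_0^\cdot\theta\,dR\Big\|_0 .
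\]

To keep track of measurability, we fix a complete filtration $(\cG_t)_{0\le t\le1}$ to which $B$ is adapted, with $\cG_0$-measurable vector fields. We also fix a number $\ell$, with $\ell=0$ if $H<1/2$ and $\ell>0$ if $H=1/2$. A process is \emph{$\ell$-adapted} if its value at time $t$ is $\cG_{\min(t+\ell,1)}$-measurable. A constant filtration is allowed, and this covers arbitrary anticipating data.

\begin{proposition}\label{step}
Assume that, almost surely, $\nabla V_1(y)$ is invertible for all $y$. Let $X$ be $\ell$-adapted with $C^1$ paths, and let $\varepsilon>0$ and $\gamma<1-H$. There is an $\ell$-adapted process $X'$ with $C^1$ paths and $X'_0=X_0$ such that
\[
\big\|\,|X'-X|_\gamma\big\|_0\le\varepsilon,\qquad\|R[X']\|_{sv}\le\varepsilon,
\]
and, for all $j$ and all $W\in\cW\cup\{B\}$,
\[
\|S^W_j[X']-S^W_j[X]\|_0\le C_0\|R[X]\|_{sv}+\varepsilon .
\]
\end{proposition}

\begin{proof}
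The matrix $P_t=\nabla F_1(t,X_t)=\nabla V_1(\varphi_t(X_t))\nabla\varphi_t(X_t)$ is invertible. The process $\bar a_t=-P_t^{-1}\frac d{dt}R[X]_t$ is continuous and $\ell$-adapted. Let $a_t$ be the average of $\bar a$ over $[t-\kappa,t]$, multiplied by a smooth deterministic cut-off. We take the cut-off with values in $[0,1]$, equal to $0$ outside $[2\kappa,1-2\kappa]$ and to $1$ on $[3\kappa,1-3\kappa]$. Then $a$ is $\ell$-adapted with $C^1$ paths. We fix $\kappa$ so small that
\begin{equation}\label{amp}
\Big\|\int_0^1\Big|P_sa_s+\frac d{ds}R[X]_s\Big|\,ds\Big\|_0\le\frac\varepsilon{2C_0}.
\end{equation}
Put $X'=X+a\zeta$. For large $N$, the product $a\zeta$ involves only $B|_{[0,1]}$ and is $\ell$-adapted. The first estimate holds for large $N$ by Lemma \ref{zeta}(i).

Apply Lemma \ref{average} to $\Psi=\nabla\varphi$. Since $\theta^B=1$, it gives
\[
\int_0^\cdot\theta\,dR[X']=\int_0^\cdot\theta\,dR[X]+\int_0^\cdot\theta_sP_sa_s\,ds+o(1)
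\]
for $\|\cdot\|_0$, uniformly in $\theta$. By (\ref{amp}), $\|R[X']\|_{sv}\le\varepsilon$ for large $N$.

Now apply it to $\Psi=\nabla G_j^W$ with $\theta=1$. The boundary term $G_j^W(t,X'_t)-G_j^W(t,X_t)$ tends to zero uniformly in $W$, by tightness. Hence
\[
S_j^W[X']-S_j^W[X]=-\delta_{j1}\int_0^\cdot\theta^W_sP_sa_s\,ds+o(1),
\]
uniformly in $W$. By (\ref{amp}), the integral is within $\varepsilon/2$ of $-\int\theta^WdR[X]$. As $\theta^W$ is deterministic and bounded by $C_0$, the latter has $\|\cdot\|_0$ at most $C_0\|R[X]\|_{sv}$.
\end{proof}

\section{Non-Uniqueness for $H\in(1/4,1/2]$}

\subsection{Solutions are dense}

We keep the filtration and the number $\ell$ of the previous section.

\begin{theorem}\label{main}
Let $1/4<H\le1/2$, and assume that, almost surely, $\nabla V_1(y)$ is invertible for all $y$. Let $U$ be any continuous adapted process in $\R^n$, and let $\varepsilon>0$. There is a continuous $\ell$-adapted process $Y$ with
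\[
Y_0=U_0,\qquad\|Y-U\|_0\le\varepsilon,
\]
which is both a Stratonovich solution and a symmetric solution of (\ref{SDE}). Each of the $d$ stochastic integrals converges in probability uniformly in time. Almost surely, $t\mapsto\varphi_t^{-1}(Y_t)$ is $\gamma$-H\"older for every $\gamma<1-H$.
\end{theorem}

\begin{proof}
Put $\tilde X_t=\varphi_t^{-1}(U_t)$, and $\tilde X_t=U_0$ for $t<0$. The map $X\mapsto(\varphi_t(X_t))_t$ is continuous for $\|\cdot\|_0$. So there is $\eta>0$ such that $\|X-\tilde X\|_0\le2\eta$ implies $\|\varphi(X)-U\|_0\le\varepsilon$. Averaging $\tilde X$ over a short interval of the past, we get an adapted process $X^0$ with $C^1$ paths, $X^0_0=U_0$ and $\|X^0-\tilde X\|_0\le\eta$.

Let $\varepsilon_k=2^{-k}\eta$ and $\gamma_k\uparrow1-H$. For $k\ge1$, obtain $X^k$ from $X^{k-1}$ by Proposition \ref{step}, with parameters $\varepsilon_k$ and $\gamma_k$. Almost surely $\sum_k\min(1,|X^k-X^{k-1}|_{\gamma_k})<\infty$. Thus $X^k$ converges, in every H\"older norm of exponent less than $1-H$, to an $\ell$-adapted process $X$. We set $Y_t=\varphi_t(X_t)$. Then $Y_0=U_0$ and $\|Y-U\|_0\le\varepsilon$.

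For $k\ge1$ we have $\|R[X^k]\|_{sv}\le\varepsilon_k$. Therefore, for all $W\in\cW\cup\{B\}$,
\begin{equation}\label{cauchy}
\|S^W_j[X^{k+1}]-S^W_j[X^k]\|_0\le(C_0+1)\varepsilon_k .
\end{equation}
In particular $S_j^B[X^k]$ converges to a continuous process $S_j$. For fixed $W\in\cW$, the first identity of Lemma \ref{defect} shows that $S_j^W[X^k]\to\int V_j(Y)\,dW^j$. Summing (\ref{cauchy}), we get for every $k\geq1$
\[
\Big\|\int_0^\cdot V_j(Y)\,dW^j-S_j\Big\|_0\le\|S_j^W[X^k]-S_j^B[X^k]\|_0+4(C_0+1)\varepsilon_k .
\]
Let $|W|\to0$, using Lemma \ref{defect}, and then $k\to\infty$. This shows that the Stratonovich and symmetric integrals exist and equal $S_j$. Finally $\|R[X^k]\|_0\le\varepsilon_k$, so (\ref{SDE}) follows by passing to the limit in (\ref{defeq}).
\end{proof}

The theorem applies to $dY=Y\circ dB$. In particular, this equation has non-zero solutions starting from $0$. For non-uniqueness, a condition at one point is enough.

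\begin{corollary}\label{local}
Let $1/4<H\le1/2$. Let the vector fields and $y_0$ be deterministic, with $\nabla V_1(y_0)$ invertible. There is an open ball $O$ centred at $y_0$ with the following property. Every deterministic continuous path in $O$ starting from $y_0$ is a limit, for $\|\cdot\|_0$, of $\ell$-adapted processes starting from $y_0$ which are Stratonovich and symmetric solutions. In particular, there are infinitely many such solutions with distinct laws.
\end{corollary}

\begin{proof}
Choose a ball $O'$ centred at $y_0$ on which $\nabla V_1$ is invertible, and let $O$ be the concentric ball of half the radius. Let $\pi$ be a radial diffeomorphism of $\R^n$ onto $O'$, with bounded derivatives, which is the identity on $O$. Theorem \ref{main} applies to the fields $V_j\circ\pi$, and gives a solution $\tilde Y$ close to the given path. Let $\tau$ be the exit time of $\tilde Y$ from $O$. The probability that $\tau\le1$ can be made as small as we wish.

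Set $Y_t=\tilde Y_t$ for $t\le\tau$, and $Y_t=\varphi_t(x)$ for $t>\tau$, where $x=\varphi_\tau^{-1}(\tilde Y_\tau)$. This process is $\ell$-adapted. For $t>\tau$,
\[
\int_0^tV_j(Y)\,dW^j=\int_0^\tau V_j(\pi(\tilde Y))\,dW^j+G_j^W(t,x)-G_j^W(\tau,x).
\]
All terms converge in probability, uniformly in time and locally uniformly in $x$. By (\ref{flow}), $Y$ is a solution.
\end{proof}

\begin{remark}
Some condition on the Jacobians is needed. Suppose that the $k$-th coordinate of every $V_j$ depends only on $y^1,\dots,y^{k-1}$. Then (\ref{SDE}) determines the coordinates of $Y$ one after another, and uniqueness is trivial.
\end{remark}

\subsection{The critical exponent}

The regularity in Theorem \ref{main} cannot be improved beyond $1-H$.

\begin{theorem}\label{onsager}
Let $1/4<H\le1/2$, and let $Y$ be a Stratonovich solution or a symmetric solution. If $X_t=\varphi_t^{-1}(Y_t)$ is almost surely $\gamma$-H\"older for some $\gamma>1-H$, then $Y_t=\varphi_t(Y_0)$.
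\end{theorem}

\begin{proof}
By Lemma \ref{defect}, $R[X]=0$. The matrix $\nabla\varphi_t(X_t)$ has a bounded inverse on $[0,1]$ and is $\beta$-H\"older for some $\beta$ with $\beta+\gamma>1$. Young's estimate gives
\[
|\nabla\varphi_s(X_s)X_{s,t}|=|\nabla\varphi_s(X_s)X_{s,t}-R[X]_{s,t}|\le C|t-s|^{\beta+\gamma}.
\]
Hence $X$ is constant.
\end{proof}

\begin{remark}
The hypothesis says that $|Y_t-\varphi_t\circ\varphi_s^{-1}(Y_s)|\le C|t-s|^\gamma$. For $\gamma<2H$ this is equivalent to
\[
|Y_{s,t}-V(Y_s)B_{s,t}|\le C|t-s|^\gamma .
\]
When $H>1/3$ we have $1-H<2H$, so the threshold can be stated without rough paths. We do not know what happens at $\gamma=1-H$.
\end{remark}

\section{Uniqueness and Non-Existence}

In this section $H\in(0,1)$, and $Y$ is an arbitrary Stratonovich solution. We will make essential use of the convergence along all subdivisions, and we claim nothing about symmetric solutions. Constants may be random.

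\subsection{Consequences of the definition}

Write $\overline V_I$ for the average of $V(Y)$ over an interval $I$, and put
\[
e_I=Y_I-\int_IV_0(Y_s)\,ds-\overline V_IB_I .
\]
Let $D_m$ be the dyadic subdivision of mesh $h=2^{-m}$. For $J\in D_k$ with $k\le m$, let $r^m_J$ be the sum of the $e_I$ over $I\in D_m$, $I\subset J$. Define
\[
c_{ij}(s)=\nabla V_j(Y_s)V_i(Y_s),\qquad\rho^j_{s,u}=V_j(Y_u)-V_j(Y_s)-\sum_{i=1}^dc_{ij}(s)B^i_{s,u},
\]
and, for a function $g$ of two times,
\[
\langle g\rangle_m=\sum_{I\in D_m}\frac1h\int_I|g_{s_I,u}|^2\,du .
\]
The next lemma adapts the classical argument by which unconditional convergence in probability implies square summability; see \cite{KW}.

\begin{lemma}\label{uncond}
For every $\varepsilon>0$, the quantities
\[
\sum_{I\in D_m}|e_I|^2,\qquad\sum_{k\le m}2^{-2\varepsilon k}\sum_{J\in D_k}|r^m_J|^2,\qquad\frac{\langle\rho^j\rangle_m}{1+h^{2H-1}}
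\]
tend to $0$ in probability as $m\to\infty$.
\end{lemma}

\begin{proof}
By the definition of a solution, $\varpi(\eta)=\sup_{|D|\le\eta}\|\sum_{I\in D}e_I\|_0$ tends to $0$ with $\eta$. Likewise, the sum of the $e_I$ over a subdivision of a fixed interval tends to $0$ in probability with the mesh.

Let $\mathcal S$ be a finite family of non-overlapping intervals of length at most $\eta$. Fill the gaps between them with finer and finer subdivisions. We obtain $\|\sum_{\mathcal S}e_I\|_0\le\varpi(\eta)$, and hence $\|\sum_{\mathcal S}\pm e_I\|_0\le2\varpi(\eta)$ for every deterministic choice of signs. For independent symmetric signs $\epsilon_i$ and fixed vectors $x_i$, the Paley--Zygmund inequality gives
\begin{equation}\label{PZ}
\mathbb P\Big(\Big|\sum\epsilon_ix_i\Big|^2\ge\frac12\sum|x_i|^2\Big)\ge\frac1{12}.
\end{equation}
By Fubini's theorem, $\sum_{\mathcal S}|e_I|^2\to0$ in probability as $\eta\to0$, uniformly in $\mathcal S$. This proves the first claim.

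Next let $|\theta_I|\le1$ be deterministic, and take independent signs $\epsilon_I$ with means $\theta_I$. Given the $e_I$, the second moment of $\sum(\epsilon_I-\theta_I)e_I$ is at most $\sum|e_I|^2$. So $\sum_{D_m}\theta_Ie_I\to0$ in probability, uniformly in $(\theta_I)$. Apply this, conditionally on independent symmetric signs $\epsilon_J$, to the bounded multipliers
\[
\theta_I=\sum_{k\le m}2^{-\varepsilon k}\sum_{J\in D_k,\ J\supset I}\epsilon_J .
\]
Thus $\sum_k2^{-\varepsilon k}\sum_J\epsilon_Jr^m_J\to0$ in probability, and (\ref{PZ}) gives the second claim.

Finally, choose independent uniform points $u_I\in I$, $I\in D_m$. By the first part of the proof, $Q=\sum_I|e_{[s_I,u_I]}|^2\to0$ in probability. By continuity, for large $m$ all the terms are at most $1$, whatever the points. Since $e^{-x}\le1-x/2$ on $[0,1]$, averaging over the points gives $\E_ue^{-Q}\le\exp(-\langle e\rangle_m/2)$. Hence $\langle e\rangle_m\to0$ in probability. For $0\le u-s\le h$, Taylor's formula and the continuity of $Y$ give
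\[
|\rho^j_{s,u}|\le C(|e_{[s,u]}|+h)+o(1)|B_{s,u}|,
\]
where $o(1)\to0$ almost surely, uniformly in $s$ and $u$. As $\E\langle B\rangle_m\le dh^{2H-1}$, the third claim follows.
\end{proof}

\subsection{The case of Brownian motion}

The anticipation $\ell>0$ in Theorem \ref{main} cannot be removed.

\begin{theorem}\label{ito}
Let $B$ be a $(\cG_t)$-Brownian motion, and let the vector fields be $\cG_0$-measurable. Every adapted Stratonovich solution solves the corresponding It\^o equation, and is therefore determined by $Y_0$.
\end{theorem}

\begin{proof}
Let $t$ be dyadic and $b_I=h^{-1}\int_IB_{s_I,u}\,du$. Summing over $I\in D_m$, $I\subset[0,t]$, we have
\[
\sum_I\overline V_IB_I=\sum_IV(Y_{s_I})B_I+\sum_{I,i,j}c_{ij}(s_I)b_I^iB_I^j+\mathcal R_m,
\]
where $|\mathcal R_m|\le\sum_j\langle\rho^j\rangle_m^{1/2}(\sum_I|B_I|^2)^{1/2}$. This remainder tends to $0$ in probability by Lemma \ref{uncond}. The first sum on the right tends to the It\^o integral. The variables $b^i_IB^j_I-\delta_{ij}h/2$ are martingale differences with variance $O(h^2)$, and the $c_{ij}$ are adapted and continuous. So the second sum tends to $\frac12\sum_j\int_0^tc_{jj}(s)\,ds$.
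\end{proof}

\subsection{The case $H>1/2$}

\begin{theorem}\label{young}
If $H>1/2$, the solution of Young's equation starting from $Y_0$ is the only Stratonovich solution.
\end{theorem}

\begin{proof}
For H\"older processes of exponent above $1/2$, the Stratonovich integral is the Young integral. So it is enough to show that $Y$ has such an exponent. Fix $1/2<\beta<H$ and $0<\varepsilon<\beta-1/2$. By Lemma \ref{uncond},
\[
w_m:=\sum_{I\in D_m}|(\overline V_I-V(Y_{s_I}))B_I|\le\langle V(Y)\rangle_m^{1/2}\Big(\sum_{I\in D_m}|B_I|^2\Big)^{1/2}\to0
\]
in probability. Pass to a subsequence along which $w_m$ and the second quantity in Lemma \ref{uncond} tend to $0$ almost surely, and fix $\omega$.

Let $J\in D_k$, $k\le m$, and let $w_{m,J}$ be the part of $w_m$ coming from the intervals $I\subset J$. Comparing the left Riemann sums of $\int_JV(Y)\,dB$ at successive dyadic levels, we get
\begin{equation}\label{dyadic}
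|Y_J|\le|r^m_J|+w_{m,J}+C2^{-k\beta}+C\sum_{l=k+1}^m2^{-l\beta}\sum_{L\in D_l,\ L\subset J}|Y_L| .
\end{equation}
Put $q_k=(\sum_{J\in D_k}|Y_J|^2)^{1/2}$. The Cauchy--Schwarz inequality and (\ref{dyadic}) give, for large $m$ in the subsequence and all $k\le m$,
\[
q_k\le C2^{\varepsilon k}+C\sum_{l=k+1}^m2^{-l\beta}2^{(l-k)/2}q_l .
\]
Hence $Q_m=\max_{k_0\le k\le m}2^{-\varepsilon k}q_k$ satisfies $Q_m\le C+C2^{-k_0\beta}Q_m$, with $C$ independent of $k_0$ and $m$. Taking $k_0$ large, we conclude that $q_k\le C2^{\varepsilon k}$ for all $k$.

Insert this bound in (\ref{dyadic}) and let $m\to\infty$. We find $|Y_J|\le C2^{-k(\beta-\varepsilon)}$ for all $J\in D_k$. Since $Y$ is continuous, it is H\"older of exponent $\beta-\varepsilon>1/2$.
\end{proof}

\subsection{The case $H\le1/4$}

\begin{theorem}\label{none}
If $H\le1/4$, every Stratonovich solution satisfies, almost surely,
\[
\nabla V_j(Y_t)V_i(Y_t)=0\qquad\text{for all }t\in[0,1]\text{ and }1\le i,j\le d .
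\]
In particular, there is no solution if one of these vectors is non-zero at the starting point with positive probability.
\end{theorem}

\begin{proof}
Let $I'$ and $I''$ be the two halves of $I\in D_m$. Then
\[
e_I-e_{I'}-e_{I''}=\tfrac12(\overline V_{I'}-\overline V_{I''})(B_{I'}-B_{I''}).
\]
Let $h^HP_I$ be the difference of the averages of $B$ over $I'$ and $I''$, and let $h^HQ_I=B_{I'}-B_{I''}$. Expand $V(Y)$ on $I$ using the definition of $\rho^j$, and apply the Cauchy--Schwarz inequality. This gives
\begin{align*}
h\sum_{I\in D_m}\Big|\sum_{i,j}c_{ij}(s_I)P_I^iQ_I^j\Big|&\le Ch^{1/2-2H}\Big(\sum_{I\in D_m\cup D_{m+1}}|e_I|^2\Big)^{1/2}\\
&\quad+C\sum_j\big(h^{1-2H}\langle\rho^j\rangle_m\big)^{1/2}\Big(h\sum_{I\in D_m}|Q_I|^2\Big)^{1/2}.
\end{align*}
Since $H\le1/4$, the right side tends to $0$ in probability by Lemma \ref{uncond}.

By scaling, $(P_I,Q_I)_I$ has the law of a segment of a fixed stationary Gaussian sequence $(P_k,Q_k)_k$. Its correlations tend to zero, so it is ergodic. For a deterministic array $c$, put $\mathcal N(c)=\E|\sum c_{ij}P_0^iQ_0^j|$. If $J$ is a fixed dyadic interval, the ergodic theorem gives
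\[
h\sum_{I\subset J}\Big|\sum_{i,j}c_{ij}P^i_IQ^j_I\Big|\to|J|\,\mathcal N(c)\quad\text{in probability}.
\]
The summand is Lipschitz in $c$ with constant $|P_I||Q_I|$, so this convergence is locally uniform in $c$. Approximating the continuous process $c(s)$ by step processes, we conclude that $\int_0^1\mathcal N(c(s))\,ds=0$.

Reflecting time about the midpoint of $I$ changes the sign of $P_I$ and preserves $Q_I$. Thus $P_0$ and $Q_0$ are independent non-degenerate Gaussian vectors, and $\mathcal N(c)>0$ whenever $c\ne0$. Therefore $c(s)=0$ for all $s$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{good}. Fix $j$ and $\alpha'\in(\alpha,\min(H,1/3))$. Write $f=F_j$ and $G=G_j^B$, as paths in $C^m(K)$, and let $\BB^{ik}$, $\BB^{ikl}$ be the higher levels of $\mathbf B$. Repeated indices are summed. The Euler estimates for rough equations \cite[Chapter 10]{FV}, applied to the flow and its derivatives, give $\alpha'$-H\"older paths $f^i$, $f^{ki}$ such that
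\begin{align*}
f_{s,t}&=f^i_sB^i_{s,t}+f^{ki}_s\BB^{ki}_{s,t}+O(|t-s|^{3\alpha'}),\\
f^i_{s,t}&=f_s^{ki}B^k_{s,t}+O(|t-s|^{2\alpha'}),\\
G_{s,t}&=f_sB^j_{s,t}+f^i_s\BB^{ij}_{s,t}+f^{ki}_s\BB^{kij}_{s,t}+O(|t-s|^{4\alpha'}).
\end{align*}
In particular, (i) holds for $W=B$. Let $E$ be the event that a given number $L$ bounds the implied constants and the $\alpha'$-H\"older norms of $f$, $f^i$, $f^{ki}$ and of $B$ on $[-1,2]$. Its probability tends to $1$ as $L\to\infty$.

Let $\nu$ be a probability measure on $[0,1]$ which is symmetric about $1/2$. For an interval $I$, put
\[
\err_I=\Big(\int f_{s_I+\lambda|I|}\,\nu(d\lambda)\Big)B^j_I-G_I .
\]

\begin{lemma}\label{grid}
There is $\kappa>0$ such that, for every $q<\infty$ and every subdivision of $[s,t]$ with mesh at most $\eta\le1$,
\[
\Big\|1_E\sum_I\err_I\Big\|_{L^q}\le C_{q,L}\,\eta^\kappa|t-s|^{2\alpha'}.
\]
\end{lemma}

\begin{proof}
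Let $\cH$ be the first Wiener chaos, and let $\cH_I$ be the closed span of the increments of $B$ inside $I$. For non-overlapping intervals and $g_I\in\cH_I$ we have
\begin{equation}\label{orth}
\Big\|\sum g_I\Big\|^2\le2\sum\|g_I\|^2 .
\end{equation}
This is clear for $H=1/2$. For $H<1/2$, the Wiener integral of a step function $g$ has variance $c\iint|g(x)-g(y)|^2|x-y|^{2H-2}dx\,dy$. For almost all $(x,y)$, at most two of the differences $g_I(x)-g_I(y)$ are non-zero, and (\ref{orth}) follows. By expansion in a basis, (\ref{orth}) extends to $g_I\in\cH^{\otimes k}\otimes\cH_I$.

The expansions above give $\err_I=f^i_{s_I}\Lambda^i_I+f^{ki}_{s_I}\Gamma^{ki}_I+O(|I|^{4\alpha'})$ on $E$, where
\begin{align*}
\Lambda^i_I&=\int B^i_{s_I,s_I+\lambda|I|}\,\nu(d\lambda)\,B^j_I-\BB^{ij}_I,\\
\Gamma^{ki}_I&=\int\BB^{ki}_{s_I,s_I+\lambda|I|}\,\nu(d\lambda)\,B^j_I-\BB^{kij}_I .
\end{align*}
These variables depend only on the increments of $B$ in $I$. By the symmetry of $\nu$, both terms of $\Lambda_I^i$ have mean $\frac12\delta_{ij}|I|^{2H}$. So $\Lambda_I^i$ lies in the second chaos, with norm $O(|I|^{2H})$. The variable $\Gamma^{ki}_I$ lies in the sum of the first and third chaoses, with norm $O(|I|^{3H})$. For points $u<v$ of the subdivision, put
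\[
\Lambda^i_{u,v}=\sum_{I\subset[u,v]}\Lambda^i_I,\qquad\Gamma^{ki}_{u,v}=\sum_{I\subset[u,v]}\big(\Gamma_I^{ki}+B^k_{u,s_I}\Lambda^i_I\big).
\]
By the product formula, $B^k_{u,s_I}\Lambda^i_I$ is a sum of multiple Wiener integrals with kernels in $\cH\otimes\cH_I^{\otimes2}$ and in $\cH_I$. Both kernels have norm $O(|v-u|^H|I|^{2H})$. Since $4\alpha'>1$, we have $\sum_{I\subset[u,v]}|I|^{4H}\le\eta^{4(H-\alpha')}|v-u|^{4\alpha'}$. Therefore (\ref{orth}) and hypercontractivity give
\[
\|\Lambda_{u,v}\|_{L^q}\le C\eta^{2(H-\alpha')}|v-u|^{2\alpha'},\qquad\|\Gamma_{u,v}\|_{L^q}\le C\eta^{2(H-\alpha')}|v-u|^{3\alpha'}.
\]
For $\Xi_{u,v}=1_E(f^i_u\Lambda^i_{u,v}+f^{ki}_u\Gamma^{ki}_{u,v})$ we compute
\[
\delta\Xi_{u,w,v}=-1_E\big((f^i_{u,w}-f^{ki}_uB^k_{u,w})\Lambda^i_{w,v}+f^{ki}_{u,w}\Gamma^{ki}_{w,v}\big).
\]
Its $L^q$ norm is at most $C\eta^{2(H-\alpha')}|v-u|^{4\alpha'}$. The lemma follows from (\ref{sew}) and $\sum|I|^{4\alpha'}\le\eta^{4\alpha'-1}|t-s|$.
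\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
Let first $W=B^D$, and let $\nu$ be Lebesgue measure. The increments of $G_j^W-G$ between points of $D$ are sums of the $\err_I$. Apply Lemma \ref{grid} and Kolmogorov's criterion to the linear interpolation of $G^W_j-G$ along $D$. We find that, on $E$, its $2\alpha$-H\"older norm is $O(|D|^\kappa)$ in $L^q$. As $W=B$ at the points of $D$, this proves the estimate in (i) for $s,t\in D$. If $s<t$ lie in one interval $I$ of $D$, then on $E$
\[
\Big|\int_s^tf_{s,u}\,dW^j_u\Big|\le C|t-s|^{1+\alpha}|I|^{\alpha-1}\le C|t-s|^{2\alpha}.
\]
A general interval is a union of at most three intervals of these two kinds, and (i) follows. We also obtain $G^W_j\to G$ uniformly, in probability.

Now let $W=B^\varepsilon$ and $\nu=\frac12(\delta_0+\delta_1)$. For $t-s\le\varepsilon$, the last display holds with $\varepsilon$ in place of $|I|$. For $t-s>\varepsilon$, write $2\varepsilon\dot W_u=B_{u-\varepsilon,u}+B_{u,u+\varepsilon}$ and shift the variable in the first term. On $E$ this gives
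\[
\int_s^tf_{s,u}\,dW^j_u=G_{s,t}-f_sB^j_{s,t}+Z_{s,t-\varepsilon}+O(|t-s|^\alpha\varepsilon^\alpha),
\]
where $Z_t=\varepsilon^{-1}\int_0^t\err_{[u,u+\varepsilon]}\,du$. An increment of $Z$ is an average, over the shifts of the grid $\varepsilon\mathbb Z$, of sums covered by Lemma \ref{grid}. Hence $\|1_EZ_{s,t}\|_{L^q}\le C\varepsilon^\kappa|t-s|^{2\alpha'}$. Kolmogorov's criterion gives (i), and the choice $s=0$ gives uniform convergence in probability.

In both cases, (i) and $2\alpha>H$ show that $|G_j^W|_\beta$ is tight for every $\beta<H$. Interpolation with the uniform convergence proves (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALN} Al\`os, E., Le\'on,J.A., Nualart, D.: Stochastic Stratonovich calculus for fractional Brownian motion with Hurst parameter less than 1/2. Taiwanese J. Math. 5 (2001).
\bibitem{CF} Chevyrev, I., Ferrucci, E.: Locality of rough path lifts. arXiv:2606.21049.
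\bibitem{CET} Constantin, P., E, W., Titi, E.: Onsager's conjecture on the energy conservation for solutions of Euler's equation. Comm. Math. Phys. 165 (1994).
\bibitem{CFV} Coutin, L., Friz, P., Victoir, N.: Good rough path sequences and applications to anticipating \& fractional stochastic calculus. arXiv:math/0501197. See also: Good rough path sequences and applications to anticipating stochastic calculus. Ann. Probab. 35 (2007).
\bibitem{CQ} Coutin, L., Qian, Z.: Stochastic analysis, rough path analysis and fractional Brownian motions. Probab. Theory Related Fields 122 (2002).
\bibitem{Da} Davie, A.M.: Differential equations driven by rough paths: an approach via discrete approximation. Appl. Math. Res. Express (2008); arXiv:0710.0772.
\bibitem{DS} De Lellis, C., Sz\'ekelyhidi, L.: The Euler equations as a differential inclusion. Ann. of Math. 170 (2009).
\bibitem{FH} Friz, P., Hairer, M.: A Course on Rough Paths, 2nd edition. Springer, 2020.
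\bibitem{FO} Friz, P., Oberhauser, H.: Rough path limits of the Wong--Zakai type with a modified drift term. J. Funct. Anal. 256 (2009).
\bibitem{FV} Friz, P., Victoir, N.: Multidimensional Stochastic Processes as Rough Paths. Cambridge University Press, 2010.
\bibitem{Gu} Gubinelli, M.: Controlling rough paths. J. Funct. Anal. 216 (2004).
\bibitem{Is} Isett, P.: A proof of Onsager's conjecture. Ann. of Math. 188 (2018).
\bibitem{KLN} Kohatsu-Higa, A., Le\'on, J.A., Nualart, D.: Stochastic differential equations with random coefficients. Bernoulli 3 (1997).
\bibitem{KW} Kwapie\'n, S., Woyczy\'nski, W.: Random Series and Stochastic Integrals: Single and Multiple. Birkh\"auser, 1992.
\bibitem{Ly} Lyons, T.: Differential equations driven by rough signals. Rev. Mat. Iberoamericana 14 (1998).
\bibitem{Na} Nash, J.: $C^1$ isometric imbeddings. Ann. of Math. 60 (1954).
\bibitem{No} Nourdin, I.: A simple theory for the study of SDEs driven by a fractional Brownian motion, in dimension one. S\'eminaire de Probabilit\'es XLI (2008).
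\bibitem{Nu} Nualart, D.: The Malliavin Calculus and Related Topics, 2nd edition. Springer, 2006.
\bibitem{NP} Nualart, D., Pardoux, \'E.: Stochastic calculus with anticipating integrands. Probab. Theory Related Fields 78 (1988).
\bibitem{OP} Ocone, D., Pardoux, \'E.: A generalized It\^o--Ventzell formula. Application to a class of anticipating stochastic differential equations. Ann. Inst. H. Poincar\'e Probab. Statist. 25 (1989).
\bibitem{RV} Russo, F., Vallois, P.: Forward, backward and symmetric stochastic integration. Probab. Theory Related Fields 97 (1993).
\bibitem{RV2} Russo, F., Vallois, P.: Stochastic calculus with respect to continuous finite quadratic variation processes. Stochastics Stochastics Rep. 70 (2000).
\bibitem{Su} Sussmann, H.: Limits of the Wong--Zakai type with a modified drift term. In: Stochastic Analysis, Academic Press, 1991.
\end{thebibliography}
\end{document}
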